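\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\LL}{\mathscr L}
\newcommand{\FF}{\mathscr F}
\newcommand{\OO}{\mathscr O}
\newcommand{\NN}{\mathscr N}
\newcommand{\Ar}{\mathscr A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ze}{\operatorname{ze}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ul}{\underline}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[Representing finitary affine oriented matroids]{A topological representation theorem for finitary affine oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
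We determine the homeomorphism type of the covector poset of every finitary affine oriented matroid (FAOM). In rank $d\ge1$ there are exactly $d+2$ types, of which Delucchi and Knauer characterized two. We then show that simple FAOMs correspond bijectively to homeomorphism classes of essential pseudoarrangements in which parallelism is transitive within every flat. This is a corrected form of a conjecture of Delucchi and Knauer, which as stated fails in both directions. For essential arrangements it also solves the projectivization problem of Forge and Zaslavsky. The combinatorial core is that affine oriented matroids are recognized among complexes of oriented matroids by their minors on three elements. Finally, every free action of $\Z^d$ on a simple FAOM of rank $d$ yields a toric pseudoarrangement, and we characterize these arrangements topologically.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
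\tableofcontents

\noindent\textbf{Keywords:} affine oriented matroids, pseudoarrangements, toric arrangements

\noindent\textbf{MSC code:} 52C40, 52C35, 57Q40, 57N45

\section{Introduction}

\subsection{Results and structure of the paper}
This paper gives an affine, locally finite counterpart of the Topological Representation Theorem of Folkman and Lawrence \cite{FL}. The objects to be represented are the finitary affine oriented matroids of Delucchi and Knauer \cite{DK}. Their main topological result \cite[Theorem 3.20]{DK} says that the order complex $\Vert\FF(\LL)\Vert$ of the covector poset of an FAOM $\LL$ of rank $d$ is a shellable contractible PL manifold. It identifies this manifold in two cases: it is a ball if $\LL$ is finite, and $\R^d$ if it has no boundary. We prove the following.

\begin{itemize}
\item A complex of oriented matroids is an affine oriented matroid if and only if its {\bf minors on three elements} are (Theorem \ref{thm:three}).

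\item We find the {\bf homeomorphism type} of $\Vert\FF(\LL)\Vert$ in all cases (Theorem \ref{thm:types}). It is a closed half-space or $[0,1]^k\times\R^{d-k}$ with $0\le k\le d$, and the contractions of $\LL$ tell which.

\item We prove a {\bf representation theorem} (Theorem \ref{thm:rep}). Simple FAOMs are exactly the systems of sign vectors of essential pseudoarrangements that satisfy the parallel postulate, and the arrangement is unique up to homeomorphism. This corrects and settles Conjecture (Q1) of \cite{DK}. Forge and Zaslavsky \cite{FZ} asked which finite arrangements of topological hyperplanes are affine parts of projective pseudohyperplane arrangements, and treated the planar case. Corollary \ref{cor:FZ} gives the answer for essential arrangements in every dimension.

\item In the results on {\bf toric pseudoarrangements} \cite[Theorems 5.16 and 5.22]{DK}, all hypotheses on an action of $\Z^d$ follow from freeness. We also characterize the resulting arrangements topologically, as asked in \cite[(Q3)]{DK}. See Section \ref{sec:groups}.
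\end{itemize}

\begin{remark}
For infinite ground sets the definition in \cite{DK} needs a repair. That paper relies on finite restrictions of an FAOM being affine oriented matroids, but this does not follow from the printed axioms (Example \ref{ex:tree}). We make it part of the definition. Nothing changes for finite ground sets, so the counterexamples below are unaffected.
\end{remark}

The Appendix states the results we quote, labelled (T1)--(T6).

\subsection{Pseudoarrangements and two examples}
A \emph{pseudohyperplane} in a space $Y$ is a subset $H$ with $(Y,H)\cong(\R^k,\R^{k-1})$. Let $\Ar=\{H_e\}_{e\in E}$ be a family of distinct pseudohyperplanes in $\R^d$, with open sides labelled $H_e^+$ and $H_e^-$. Its \emph{flats} are the nonempty intersections $H_I=\bigcap_{e\in I}H_e$, including $H_\emptyset=\R^d$. Its \emph{chambers} are the components of $\R^d\setminus\bigcup_e H_e$. We say that $H_e$ \emph{cuts} a flat $Y$ if $\emptyset\ne Y\cap H_e\ne Y$, and then call $Y\cap H_e$ a \emph{trace} on $Y$.

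\begin{definition}
The family $\Ar$ is a \emph{pseudoarrangement} if
\begin{itemize}
\item[(A1)] it is locally finite;
\item[(A2)] every trace $Y\cap H_e$ is a pseudohyperplane in $Y$ with sides $Y\cap H_e^\pm$;
\item[(A3)] the closure of each chamber meets only finitely many $H_e$.
\end{itemize}
It is \emph{essential} if some flat is a point. It satisfies the \emph{parallel postulate} if, for every flat $Y$, being equal or disjoint is an equivalence relation among the traces on $Y$. We write $\Sigma_x\in\{+,-,0\}^E$ for the sign vector of a point $x$, and $\LL(\Ar)=\{\Sigma_x\mid x\in\R^d\}$.
\end{definition}

Conjecture (Q1) asks for transitivity of parallelism only in $Y=\R^d$. It also requires the arrangement to be \emph{clean}, that is, locally homeomorphic to a linear arrangement. Both choices have to be changed.

\begin{example}\label{ex:four}
In the open convex set
$$\{x\in\R^4\mid x_1+x_2+x_3+x_4=1,\ |x_1-x_2|<\tfrac12\}\cong\R^3$$
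let $H_i=\{x_i=0\}$ for $i=1,\dots,4$. This pseudoarrangement is clean and essential. No two members are parallel, since any two contain one of $(0,0,1,0)$, $(0,0,0,1)$, $(\frac12,\frac12,0,0)$. On $H_3$, however, the traces of $H_1$ and $H_2$ cross, and both miss the trace of $H_4$. By Theorem \ref{thm:three} the sign vectors do not form an affine oriented matroid. This also answers negatively the question in \cite{FZ} whether intransitive parallelism is the only obstruction to projectivization.
\end{example}

\begin{example}
A simple nonrealizable oriented matroid is an FAOM, but no clean arrangement represents it. Indeed, every covector occurs arbitrarily close to a point with sign vector $0$ (Lemma \ref{lem:conn}), so a linear model near that point would be a realization.
\end{example}

\section{Affine oriented matroids and their small minors}

In this section we replace the global axiom of affine oriented matroids by two local conditions.

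\subsection{Axioms}
We use the notation of \cite{DK}. Sign vectors $X,Y\in\{+,-,0\}^E$ have support $\ul X$, zero set $\ze(X)$, separator $S(X,Y)$ and composition $X\circ Y$. They are ordered componentwise by $0<+$ and $0<-$. A set $\LL$ of sign vectors thus gives a poset $\FF(\LL)$. We write $\LL[A]$ for the restriction to $A$, and $\LL_I=\{X\in\LL\mid X|_I=0\}$. The contraction $\LL/I$ is $\LL_I[E\setminus I]$. We abbreviate $I\cup\{e\}$ to $I+e$.

A \emph{complex of oriented matroids} (COM) \cite{BCK} is a nonempty set $\LL$ of sign vectors, its \emph{covectors}, such that for all $X,Y\in\LL$:
\begin{itemize}
\item[(FS)] $X\circ(-Y)\in\LL$;
\item[(SE)] for each $e\in S(X,Y)$, some $Z\in\LL$ with $Z(e)=0$ agrees with $X\circ Y$ outside $S(X,Y)$.
\end{itemize}
A COM is closed under composition, and its nonempty minors are COMs \cite[Section 2]{DK}. It is \emph{simple} if no coordinate is constant and no two coordinates are equal or opposite.

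A \emph{finite AOM} is a nonempty set $\{X|_E\mid X\in\OO,\ X(g)=+\}$, where $\OO$ is the set of covectors of an oriented matroid on a finite set $E+g$. Let $X,Y\in\LL$ have the same zero set $A$, and put $S=S(X,Y)$. Call the pair \emph{peripheral} if no covector that agrees on $A\cup S$ with $X$, or with $Y$, has a zero outside $A\cup S$. By the theorem of Karlander and Baum--Zhu \cite{Kar,BZ}, see also \cite[Proposition 2.4]{DK}, a COM on a finite set is a finite AOM if and only if
\begin{itemize}
\item[(P)] for every peripheral pair $X,Y$, the sign vector $W$ that equals $X$ on $S(X,Y)$ and vanishes elsewhere satisfies $W\circ\LL\subseteq\LL$.
\end{itemize}
In \cite{DK} an FAOM is a COM on an arbitrary set that satisfies (P) and
\begin{itemize}
\item[(S)] all separators $S(X,Y)$ are finite;
\item[(Z)] all zero sets $\ze(X)$ are finite;
\item[(I)] all ideals $\FF(\LL)_{\le X}$ are finite.
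\end{itemize}
But (P) says nothing when all faces are bounded.

\begin{example}\label{ex:tree}
Let $E$ be the set of edges of the infinite $3$-regular tree, oriented arbitrarily. Each vertex and each midpoint of an edge has a sign vector, recording its position relative to all midpoints. These vectors form a COM satisfying (S), (Z) and (I). A pair of vertices $X,Y$ is never peripheral, because some edge at $X$ is not on the path to $Y$. Two midpoints with the same zero set are equal and give $W=0$. So (P) holds. Yet the restriction to the three edges at a vertex is not a finite AOM, and the order complex is not a manifold. Thus \cite[Theorems 2.16 and 3.20]{DK} need a stronger axiom.
\end{example}

\begin{definition}
An \emph{AOM} is a COM all of whose finite restrictions are finite AOMs. An \emph{FAOM} is an AOM satisfying (S), (Z) and (I).
\end{definition}

FAOMs in this sense do satisfy (P), see Remark \ref{rem:P}. They are therefore exactly those FAOMs of \cite{DK} for which \cite[Corollary 2.18]{DK} holds.

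\subsection{Minors on three elements}
Call a finite set $I\subseteq E$ \emph{independent} if $\LL[I]=\{+,-,0\}^I$. The \emph{rank} of $\LL$ is the supremum of the sizes of independent sets.

\begin{lemma}\label{lem:wall}
Let $\LL$ satisfy {\rm(SE)}, and let $X,Y\in\LL$ have the same support and a finite nonempty separator. Then some $Z\in\LL$ with $Z<X$ agrees with $X$ outside $S(X,Y)$.
\end{lemma}
\begin{proof}
Among the covectors $Z\ne X$ that agree with $X$ outside $S(X,Y)$, choose one with $S(X,Z)$ minimal. If $S(X,Z)\neq\emptyset$, then (SE) for $X,Z$ gives one with a smaller separator. Hence $Z<X$.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $\LL$ be a COM and $I\subseteq E$ finite.
\begin{itemize}
\item[(1)] If $\LL[I]\supseteq\{+,-\}^I$, then $I$ is independent.
\item[(2)] If $I$ is independent and $e\notin I$, then $I+e$ is independent if and only if $e$ is not constant on $\LL_I$.
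\end{itemize}
\end{lemma}
\begin{proof}
For (1), induct on the number of zeros, applying (SE) to two vectors that differ in one coordinate. In (2) necessity is clear. If $e$ is not constant on the COM $\LL_I$, then it takes both nonzero values there, by (FS). Composing with covectors that have prescribed signs on $I$ gives all of $\{+,-\}^{I+e}$.
\end{proof}

In particular, for independent $I$, a set $J$ is independent in $\LL/I$ exactly when $I\cup J$ is independent in $\LL$.

\begin{theorem}\label{thm:three}
For a COM $\LL$ the following are equivalent.
\begin{itemize}
\item[(1)] $\LL$ is an AOM.
\item[(2)] Every nonempty minor $(\LL/I)[B]$ with $I$ finite and $|B|=3$ is a finite AOM.
\item[(3)] For every independent set $I$ and all distinct $e_1,e_2,e_3\notin I$:
\begin{itemize}
\item[(Par)] if $I+e_1$ and $I+e_2+e_3$ are independent, then so is $I+e_1+e_2$ or $I+e_1+e_3$;
\item[(Bet)] if no $I+e_i+e_j$ with $i\neq j$ is independent, then there are no $X_1,X_2,X_3\in\LL_I$ with $e_i\in S(X_i,X_j)$ for all $i\ne j$.
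\end{itemize}
\end{itemize}
If $\LL$ has finite rank $d$, it suffices to require {\rm(Bet)} for $|I|=d-1$.
\end{theorem}

\begin{proof}
Oriented matroids are closed under minors, so (1) implies (2). Oriented matroids on four elements are realizable, so an AOM on three elements is the system of signs of three affine functions. For these, (Par) is transitivity of parallelism. Condition (Bet) holds because the middle one of three points on a line cannot be separated from both others by one point. Hence (2) implies (3).

Assume (3). These conditions pass to restrictions, so we may take $E$ finite. Let $d$ be the rank. We verify (P), using (Bet) only for $|I|=d-1$. This also proves the last assertion, since there it is enough to treat finite restrictions that contain an independent $d$-set.

\smallskip\noindent\emph{Step 1: the independent sets form a matroid $N$.} This is a familiar local criterion, compare \cite{TT}. Let $I,J$ be independent with $|J|=|I|+1$. We show by induction on $|I\setminus J|$ that $I$ can be augmented from $J$, the case $I\subseteq J$ being trivial. Pick $i\in I\setminus J$. By (Par) we can add elements of $J$ to $(I\cap J)+i$, one at a time, until we reach an independent set $J'\subseteq J+i$ of size $|J|$. Now $|I\setminus J'|<|I\setminus J|$ and $J'\setminus I\subseteq J\setminus I$, so induction applies.

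\smallskip\noindent\emph{Step 2: signing the circuits.} By Lemma \ref{lem:indep}(1), each circuit of $N$ is the support of a sign vector $C$ that lies below no covector. Fix one for each circuit. (For circuits of general COMs see \cite{DPW}.) We claim that, for $X,Y\in\LL$,
\begin{equation}\label{eq:orth}
\ul C\subseteq S(X,Y)\cup(\ze(X)\cap\ze(Y))\quad\Longrightarrow\quad X\perp C.
\end{equation}
Otherwise $\ul C\cap S(X,Y)$ is nonempty, and on this set $C$ agrees with one of $X,Y$, say $X$. The rest of $\ul C$ is independent, so some $Z\in\LL$ agrees with $C$ there. Then $X\circ Z\ge C$, a contradiction.

\smallskip\noindent\emph{Step 3: signing the cocircuits.} Let $H$ be a hyperplane of $N$ and $I$ a basis of $H$. The elements that are constant on $\LL_I$ are those of $H$. Call a member of $\LL_I$ generic if it has no zero outside $H$. By composition, each $e\notin H$ takes both signs on generic members.

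Choose generic $X^+,X^-$ with $S=S(X^+,X^-)$ maximal. Suppose some $e\notin H$ is not in $S$, and take a generic $Z$ with $Z(e)=-X^+(e)$. By maximality there are $f\in S\setminus S(X^+,Z)$ and $h\in S\setminus S(X^-,Z)$. Then $Z,X^-,X^+$ and $e,f,h$ violate (Bet). So $S=E\setminus H$.

Let $D_I$ equal $X^+$ outside $H$ and vanish on $H$. By \eqref{eq:orth},
\begin{equation}\label{eq:DI}
\ul C\cap H\subseteq I\quad\Longrightarrow\quad D_I\perp C.
\end{equation}

\smallskip\noindent\emph{Step 4: up to sign, $D_I$ depends only on $H$.} For distinct $e,f\notin H$ put $r_I(e,f)=D_I(e)D_I(f)$. By \eqref{eq:DI},
\begin{equation}\label{eq:r}
r_I(e,f)=-C(e)C(f),\qquad\text{where $\ul C$ is the unique circuit in $I+e+f$.}
\end{equation}
By basis exchange it suffices to prove $r_{J+a}(e,f)=r_{J+b}(e,f)$ when $J+a$ and $J+b$ are distinct bases of $H$. If $J+e+f$ is dependent, both sides are computed from the same circuit. Otherwise $J$ together with any two of $a,e,f$ is a basis of $N$, and \eqref{eq:r} for the circuit in $J+a+e+f$ gives
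$$r_{J+a}(e,f)\,r_{J+e}(a,f)\,r_{J+f}(a,e)=-1.$$
The same holds with $b$ in place of $a$. Multiplying the two equations yields
$$r_{J+a}(e,f)\,r_{J+b}(e,f)=r_{J+e}(a,b)\,r_{J+f}(a,b).$$
Both factors on the right are computed from the circuit in $J+a+b$, so their product is $1$.

\smallskip\noindent\emph{Step 5: the oriented matroid at infinity.} A circuit either lies in $H$ or meets $H$ in a subset of a basis of $H$. By \eqref{eq:DI} and Step 4, all $\pm D_I$ are therefore orthogonal to all $\pm C$. By (T2) they are the cocircuits and circuits of an oriented matroid. Let $\NN$ be its set of covectors.

We claim $\NN\circ\LL\subseteq\LL$. It is enough to treat the two cocircuits with zero set $H$. Given $Z\in\LL$, choose a minimal $V\in\LL[H]$ with $V\le Z|_H$, and a maximal independent $I\subseteq\ze(V)$. Then $\ze(V)$ vanishes on all of $\LL_I$. If $I+e$ were independent for some $e\in H\setminus I$, there would be $Y\in\LL[H]_I$ with $Y(e)=-V(e)\ne0$. Lemma \ref{lem:wall} for $V$ and $Y\circ V$ would contradict the minimality of $V$. So $I$ is a basis of $H$, and the covectors $X^\pm$ of Step 3 restrict to $V$ on $H$. Hence $(\pm D_I)\circ Z=X^\pm\circ Z\in\LL$.

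\smallskip\noindent\emph{Step 6: axiom} (P). Let $X,Y$ be peripheral, with zero set $A$ and separator $S$. By \eqref{eq:orth}, $X|_{A\cup S}$ is orthogonal to all circuits inside $A\cup S$. So it is the restriction of some $W\in\NN$. The covector $W\circ X\in\LL$ has the same support as $X$ and agrees with $X$ on $A\cup S$. Since the pair is peripheral, Lemma \ref{lem:wall} forces $W\circ X=X$, that is, $W\le X$. Likewise $-W\le Y$. Thus $W$ vanishes outside $S$ and is the sign vector in (P). By Step 5, $W\circ\LL\subseteq\LL$.
\end{proof}

\section{Topology of covector posets}\label{sec:top}

Throughout this section $\LL$ is an FAOM of rank $d\ge1$. Simplification does not change $\FF(\LL)$, so we assume $\LL$ simple. By (Z), every covector then lies below a \emph{tope}, that is, a covector without zeros. We put $\R^d_+=\R^{d-1}\times[0,\infty)$.

\subsection{A Euclidean model}
As in \cite[\S3.1]{DK}, we exhaust $\LL$ by finite convex pieces. For a sign vector $\sigma$ of finite support let
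$$\LL^\sigma=\{X\in\LL\mid X\ge\sigma\},\qquad \overline{\LL}{}^\sigma=\{X\in\LL\mid S(X,\sigma)=\emptyset\}.$$

\begin{lemma}\label{lem:box}
Every finite nonempty $\mathscr U\subseteq\LL$ lies in some $\LL^\sigma$ with $\overline\LL{}^\sigma$ finite.
\end{lemma}
\begin{proof}
Let $B$ be the set of elements that are not constant on the topes above members of $\mathscr U$. It is finite by (Z) and (S), and it contains the zero sets of members of $\mathscr U$. Let $\mathscr C$ be the finite set of all topes that agree with those topes outside $B$. Let $B'$ be the union of the zero sets of all covectors below members of $\mathscr C$, a finite set by (I) and (Z). Let $\sigma$ have support $B'\setminus B$ and agree there with the members of $\mathscr C$. Then $\mathscr U\subseteq\LL^\sigma$.

Suppose a tope $T'\ge\sigma$ is not in $\mathscr C$, and choose $T\in\mathscr C$ with $S(T,T')$ minimal. Lemma \ref{lem:wall} gives $Z<T$ with $\ze(Z)\subseteq S(T,T')\cap B'\subseteq B$. Then $Z\circ T'\in\mathscr C$ is closer to $T'$, a contradiction. So every member of $\overline\LL{}^\sigma$ lies below a member of $\mathscr C$, and (I) applies.
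\end{proof}

The comparability graph of $\LL$ is locally finite by (Z) and (I), and connected by (S) and Lemma \ref{lem:wall}. So $\LL$ is countable, and we can choose $\sigma_1,\sigma_2,\dots$ with $\LL^{\sigma_1}\neq\emptyset$ such that the sets $\overline\LL{}^{\sigma_n}$ are finite, cover $\LL$, and satisfy $\overline\LL{}^{\sigma_n}\subseteq\LL^{\sigma_{n+1}}$. Choose increasing finite sets $A_n$ containing $\ul{\sigma_n}$ and the zero sets of all members of $\overline\LL{}^{\sigma_n}$.

By (SE), the elements outside $A_n$ are constant on $\overline\LL{}^{\sigma_n}$. So for $m\ge n$, restriction identifies $\overline\LL{}^{\sigma_n}$ with the corresponding subposet of $\LL[A_m]$. The rank of a finite AOM is the length of the ideal below any tope. Hence all $\LL[A_m]$ have the same rank, which is $d$. In particular $d$ is finite and is the rank used in \cite{DK}.

Let $\OO_m$ be the oriented matroid on $A_m+g$ with affine part $\LL[A_m]$. By (T1), $\OO_n$ is a restriction of $\OO_m$ for $n\le m$. Put
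$$\mathscr P_{n,m}=\{X\in\OO_m\mid X(g)\in\{0,+\},\ S(X,\sigma_n)=\emptyset\}.$$
Every $X\in\mathscr P_{n,m}$ lies below the restriction of a tope of $\LL^{\sigma_n}$: compose $X$ with any such restriction. Consequently $\mathscr P_{n,m}\subseteq\mathscr P_{n+1,m}$ for $n<m$, and no element of $A_m\setminus A_n$ takes both nonzero signs on $\mathscr P_{n,m}$.

\begin{lemma}
Restriction is an isomorphism of posets $\mathscr P_{n,m}\to\mathscr P_{n,n}$.
\end{lemma}
\begin{proof}
It is surjective and preserves order. Suppose the restriction of $X$ lies below that of $Y$, but $X\not\le Y$. Then $X(e)\ne0=Y(e)$ for some $e\in A_m\setminus A_n$. Both $Y\circ X$ and $Y\circ(-X)$ have the same restriction as $Y$, so both lie in $\mathscr P_{n,m}$. They have opposite signs at $e$, a contradiction.
\end{proof}

By (T3), the order complexes $P_n=\Vert\mathscr P_{n,n}\setminus\{0\}\Vert$ thus form an increasing sequence of PL $d$-balls. Let $R_n\subseteq\partial P_n$ be the subcomplex where $g$ vanishes. Set
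$$P=\bigcup_nP_n,\qquad R=\bigcup_nR_n,\qquad\Omega=P\setminus R.$$
The vertices of $P$ outside $R$ are the covectors of $\LL$, and they span the subcomplex $K=\Vert\FF(\LL)\Vert$. Each point of $\Omega$ has a sign vector in $\LL$, namely the top of the chain that carries it. The points with sign vector in $\LL^{\sigma_n}$ form $\inte P_n$. Hence $P_n\setminus R_n\subseteq\inte P_{n+1}$, and $\Omega$ is the increasing union of the open sets $\inte P_n$.

\begin{lemma}\label{lem:half}
A PL manifold $M$ that is an increasing union of a sequence of open subsets PL homeomorphic to $\R^k_+$ is PL homeomorphic to $\R^k_+$.
\end{lemma}
\begin{proof}
This is a PL variant of Brown's theorem \cite{Br61}. Using half-cubes, exhaust $M$ by PL balls $B_n$, each a neighborhood of the previous one, such that $\partial B_n$ is the union of the $(k-1)$-balls $B_n\cap\partial M$ and $\Phi_n$, the frontier of $B_n$ in $M$. By (T4), the closure of $B_{n+1}\setminus B_n$ is a ball. Its boundary contains the disjoint balls $\Phi_n$ and $\Phi_{n+1}$, so by the annulus property it is a product $[0,1]^{k-1}\times[0,1]$ with these two ends. Stacking gives $M\cong[0,1]^{k-1}\times[0,\infty)\cong\R^k_+$.
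\end{proof}

\begin{proposition}\label{prop:model}
We have $\Omega\cong\R^d$. The zero sets $H_e\subseteq\Omega$ of the coordinates $e\in E$ form an essential pseudoarrangement whose system of sign vectors is $\LL$.
\end{proposition}
\begin{proof}
Let $H_e$ cut a flat $Y=H_I$. For large $n$, the coordinate $e$ takes all three values on $Y\cap\inte P_n$. By (T3), the conditions $X|_I=0$ and $X(e)\in\{0,+\}$ define a PL ball $Q\subseteq P_n$, say of dimension $k$. The further condition $X(e)=0$ defines a $(k-1)$-ball $Q_0\subseteq\partial Q$, and
$$Q\cap\inte P_n=\inte Q\cup\inte Q_0\cong\R^k_+.$$
By Lemma \ref{lem:half}, both closed sides of $Y\cap H_e$ in $Y$ are half-spaces with boundary $Y\cap H_e$. This gives (A2), and for $Y=\Omega$ it gives $\Omega\cong\R^d$. The $H_e$ are distinct because $\LL$ is simple. Only those with $e\in A_n$ meet $\inte P_n$, which gives (A1). Axioms (I) and (Z) give (A3), and an independent $d$-set defines a flat of dimension $0$.
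\end{proof}

\begin{remark}\label{rem:P}
Let $X,Y$ be peripheral, $W$ as in (P), and $Z\in\LL$. Choose $n$ with $X,Y,Z\in\LL^{\sigma_n}$, so that $\ul W\subseteq A_n\setminus\ul{\sigma_n}$. The pair stays peripheral in $\LL[A_n]$, so $(W\circ Z)|_{A_n}$ is the restriction of a member of $\LL^{\sigma_n}$. That member agrees with $Z$ outside $A_n$, hence equals $W\circ Z$. Thus $\LL$ satisfies (P).
\end{remark}

\subsection{The homeomorphism types}
A \emph{line} of $\LL$ is a set $\LL_I$ with $I$ independent of size $d-1$. In $\Omega$ it is a copy of $\R$, divided into edges by a nonempty discrete set of vertices. A line is finite if and only if it has two unbounded edges. We call it a \emph{ray} if it has exactly one, that is, if its tope graph is a one-way infinite path.

\begin{theorem}\label{thm:types}
Let $\LL$ be an FAOM of rank $d\ge1$.
\begin{itemize}
\item[(1)] If some line of $\LL$ is a ray, then $\Vert\FF(\LL)\Vert$ is PL homeomorphic to $\R^d_+$.
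\item[(2)] Otherwise it is PL homeomorphic to $[0,1]^k\times\R^{d-k}$, where $k$ is the largest rank of a nonempty contraction of $\LL$ with finitely many covectors.
\end{itemize}
These $d+2$ spaces are pairwise nonhomeomorphic, and all of them occur.
\end{theorem}

This is also the list of homeomorphism types of $d$-dimensional closed convex sets \cite{Klee}.

\begin{proof}
Let $h\colon P\to[0,1]$ be the simplicial map with $h(K)=0$ and $h(R)=1$, and put $K'=h^{-1}[0,\frac12]$. The star in $K$ of a member of $\LL^{\sigma_n}$ is its star in the PL ball $\Vert\FF(\LL[A_n])\Vert$. So $K$ is a $d$-dimensional PL submanifold of $\Omega$, closed as a subset. Its derived neighborhood $K'$ arises from it by attaching a collar, and $K'\cong K$ by (T4).

By (T3), each $R_n$ is a ball or a flat sphere, possibly empty. We first treat the two resulting cases and then match them with (1) and (2).

\smallskip\noindent\emph{Case 1: $R_n$ is a ball for infinitely many $n$.} For such $n$, the derived neighborhood $P_n\cap h^{-1}[\frac12,1]$ of $R_n$ is a $d$-ball that meets $\partial P_n$ in a $(d-1)$-ball. Hence $K'\cap P_n$ is a $d$-ball, and $K'\cap\partial P_n$ is a $(d-1)$-ball in its boundary. The difference $K'\cap\inte P_n$ is a copy of $\R^d_+$. Lemma \ref{lem:half} gives $K'\cong\R^d_+$.

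\smallskip\noindent\emph{Case 2: $R_n$ is a flat sphere for all large $n$.} An increasing sequence of spheres of bounded dimension is eventually constant. So we may assume that $R_n=R$ for all $n$, a sphere of dimension $k-1\ge-1$.

Fix $n$, write $\OO=\OO_{n+1}$, and let $F$ be the set of elements of $\OO$ that vanish on $R$. Since $R=-R\subseteq P_n$, the set $F$ contains $g$, $\ul{\sigma_n}$ and $\ul{\sigma_{n+1}}$. The restriction $\OO[F]$ has rank $d+1-k$. For $0\ne Y\in\OO[F]$, the condition $X|_F\le Y$ defines a PL ball with boundary $\{X|_F<Y\}$, by (T3). The join of $R$ with the closed cell of $Y$ is a PL ball whose boundary decomposes in the same way. Coning, cell by cell, we obtain a PL homeomorphism
$$\Vert\OO\setminus\{0\}\Vert\cong R*\Vert\OO[F]\setminus\{0\}\Vert$$
that fixes $R$. For $j=n,n+1$ it maps $P_j$ to $R*D_j$, where $D_j$ is the $(d-k)$-ball defined by the same inequalities in $\OO[F]$. Moreover $D_n\subseteq\inte D_{n+1}$.

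In a join $R*D$, the points of weight at most $\frac12$ on $R$ form a copy of $\operatorname{cone}(R)\times D$, compatibly with subcomplexes of $D$. Uniqueness of derived neighborhoods therefore gives
$$(K'\cap P_{n+1},\,K'\cap P_n)\cong[0,1]^k\times(D_{n+1},D_n),$$
where $\Phi_j=K'\cap\partial P_j$ corresponds to $[0,1]^k\times\partial D_j$. By the annulus property, $K'\cap P_{n+1}$ arises from $K'\cap P_n$ by attaching $\Phi_n\times[0,1]$ along $\Phi_n$, with free end $\Phi_{n+1}$. Stacking these products gives $K'\cong[0,1]^k\times\R^{d-k}$.

Next we identify $k$. Let $I$ be independent of size $d-j$ with $\LL_I$ finite. Then $\LL_I\subseteq\LL^{\sigma_m}$ for some $m$, so the $(j-1)$-sphere of $\OO_m$ on which $I+g$ vanishes lies in $R$. Hence $j\le k$. Conversely, let $Y$ be a cocircuit of $\OO[F]$ in $D_n$, and let $I$ be a basis of its zero set. Since $Y(g)=+$, the set $I$ is independent in $\LL$, and $|I|=d-k$. Every member of $\LL_I$ agrees with $Y$ on $F\setminus\{g\}$. So $\LL_I\subseteq\overline\LL{}^{\sigma_n}$ is finite, and it has rank $k$.

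\smallskip\noindent\emph{In Case 2 there are no rays.} Let $X\in\LL^{\sigma_n}$ be an unbounded edge of a line. In $\OO_n$ the line becomes an open half-circle with ends $\pm v$, where $v<X$. Then $v\in R$, so the elements of $\ul{\sigma_n}$ vanish at $\pm v$. They do not vanish at $X$, hence they are constant on the half-circle. So the line lies in $\LL^{\sigma_n}$ and is finite.

\smallskip\noindent\emph{If there are no rays, we are in Case 2.} Choose $n$ with $\dim R_n$ maximal, and let $v$ be a cocircuit of $\OO_n$ in $R_n$. Take a tope $T>v$ in $\mathscr P_{n,n}$. It is the composition of the edges $X$ with $v<X\le T$, so one of them has $X(g)=+$. This $X$ is an unbounded edge of a line of $\LL$. The line is not a ray, so it is finite and lies in $\LL^{\sigma_m}$ for large $m$. Both its ends $\pm v$ then lie in $P_m$, so the elements of $\ul{\sigma_m}$ vanish at $v$.

There are finitely many $v$. Hence for all large $m$ the elements of $\ul{\sigma_m}$ vanish on $R_n$, and so on the flat sphere that $R_n$ spans in $\OO_m$. Since $\dim R_m=\dim R_n$, this sphere is $R_m$.

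\smallskip
Finally, the $d+2$ spaces are distinguished by the homotopy types of their boundaries. They all arise from products of the arrangements $\{0\}$, $\mathbb N$ and $\Z$ in $\R$.
\end{proof}

\section{Pseudoarrangements in Euclidean space}

We now pass from arrangements to sign vectors, and show that the model $\Omega$ is the only essential representation.

\subsection{The covector axioms}
Let $\Ar$ be a pseudoarrangement. For a flat $Y$ and any sign vector $\sigma$ put $U(Y,\sigma)=\{x\in Y\mid\Sigma_x\ge\sigma\}$. By (A1) this set is open in $Y$.

\begin{lemma}\label{lem:conn}
Every nonempty $U(Y,\sigma)$ is path connected. For all $x,y\in\R^d$, every neighborhood of $x$ contains a point with sign vector $\Sigma_x\circ\Sigma_y$.
\end{lemma}
\begin{proof}
For the first claim we induct on $\dim Y$. Join $x,y\in U(Y,\sigma)$ by a path in $Y$ that meets as few $H_e$ with $e\in\ul\sigma$ as possible; by (A1) it meets finitely many. Suppose it meets one, say $H_e$. Obtain $\sigma'$ from $\sigma$ by setting to zero the coordinates of all hyperplanes met by the path. Then the path lies in $U'=U(Y,\sigma')$, and $U'\cap H_e$ is connected by induction.

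By (A2), each point of $U'\cap H_e$ lies in the closure of exactly one component of $U'\cap H_e^{\sigma(e)}$, and this component is a locally constant function of the point. So it is constant. Considering the first and the last point of the path on $H_e$, we see that this component contains $x$ and $y$. A path inside it contradicts minimality.

For the second claim let $A=\ze(\Sigma_x)$, a finite set. We show by induction on $|\ul\sigma|$ that $x$ lies in the closure of every nonempty $U(Y,\sigma)$ with $x\in Y$ and $\ul\sigma\subseteq A$. This is clear for $\sigma=0$. Otherwise obtain $\sigma'$ by setting one coordinate $e\in\ul\sigma$ to zero. If $U(Y,\sigma')$ misses $H_e$, then by connectedness it equals $U(Y,\sigma)$. If not, then $U(Y\cap H_e,\sigma')$ is nonempty and, by (A2), lies in the closure of $U(Y,\sigma)$. In both cases induction applies. Now take $Y=H_{A\cap\ze(\Sigma_y)}$, and let $\sigma$ agree with $\Sigma_y$ on $A$.
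\end{proof}

Thus the \emph{face} $F_X=\{x\mid\Sigma_x=X\}$ of $X\in\LL(\Ar)$ is connected, and its closure is $\bigcup_{Z\le X}F_Z$.

\begin{proposition}\label{prop:COM}
$\LL(\Ar)$ is a simple COM satisfying {\rm(S)}, {\rm(Z)} and {\rm(I)}. It satisfies {\rm(Par)} if and only if $\Ar$ satisfies the parallel postulate.
\end{proposition}
\begin{proof}
Write $\LL=\LL(\Ar)$. It is closed under composition by Lemma \ref{lem:conn}. Given $X,X'\in\LL$, the points whose signs agree with $X\circ X'$ outside $S(X,X')$ form a set $U(Y,\sigma)$. This set is connected and contains the faces of $X\circ X'$ and $X'\circ X$. So it meets $H_e$ for every $e\in S(X,X')$, which is (SE).

For (FS) it now suffices to show $\LL[A]=-\LL[A]$ for $A=\ze(\Sigma_x)$. Suppose $X\in\LL[A]$ has minimal support subject to $-X\notin\LL[A]$, and pick $e\in\ul X$. The flat $H_{\ze(X)}$ contains $x$, so $H_e$ cuts it. By (A2) and composition, some $X'\in\LL[A]$ with the same support as $X$ has $X'(e)=-X(e)$. Let $Z<X$ be given by Lemma \ref{lem:wall}. Then $-Z\in\LL[A]$ by minimality, and $(-Z)\circ X'=-X$, a contradiction.

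Axioms (S) and (Z) follow from (A1), and (I) from (A3) and the description of closures of faces. Simplicity holds because the $H_e$ are distinct.

By Lemma \ref{lem:indep}, a set $I$ is independent exactly when $H_I$ is a flat of codimension $|I|$, and every flat has this form. For such $I$, the set $I+e$ is independent exactly when $H_e$ cuts $H_I$. For two such elements, $I+e+f$ is independent exactly when their traces are neither equal nor disjoint. So (Par) is the parallel postulate.
\end{proof}

\subsection{The representation theorem}

\begin{theorem}\label{thm:rep}
\begin{itemize}
\item[(1)] For an essential pseudoarrangement $\Ar$ in $\R^d$, the system $\LL(\Ar)$ is an FAOM if and only if $\Ar$ satisfies the parallel postulate. It is then simple and of rank $d$.
\item[(2)] Every simple FAOM of rank $d$ arises in this way.
\item[(3)] Two such arrangements with the same FAOM are related by a homeomorphism of $\R^d$ that preserves all sign vectors.
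\end{itemize}
\end{theorem}

\begin{proof}
The case $d=0$ is trivial. If $\Ar$ is essential, then $\LL(\Ar)$ has rank $d$. For independent $I$ of size $d-1$, the flat $H_I$ is a copy of $\R$ and its traces are points, so (Bet) holds. Now (1) follows from Proposition \ref{prop:COM} and Theorem \ref{thm:three}, and (2) from Proposition \ref{prop:model}.

For (3) we compare $\Ar$ with the model $\Omega$ of $\LL=\LL(\Ar)$. A closed $k$-face of $\Omega$ is a closed cell of some $\OO_n$ with its part at infinity removed. That part is empty or a closed cell in the boundary. So the closed face is a $k$-ball or a copy of $\R^k_+$, bounded by the union of its proper faces.

We build a sign-preserving homeomorphism by induction over the skeleta. The $1$-skeleton presents no difficulty, since closed edges are segments or half-lines according to their number of vertices. Let $k\ge2$, suppose the $(k-1)$-skeleta are matched, and let $F=F_X$ be a face of $\Ar$ that is open in the $k$-dimensional flat $Y$. Its frontier $\Gamma$ is closed in $Y$ and, by induction, homeomorphic to $S^{k-1}$ or $\R^{k-1}$. The face $F$ is a component of $Y\setminus\Gamma$. It suffices to show that $F\cup\Gamma$ is a ball, respectively a half-space, with boundary $\Gamma$. Indeed, the homeomorphism then extends over $F$ as a cone or as a product, and the extensions fit together because the closed faces form a locally finite family.

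\smallskip\noindent\emph{$\Gamma$ is locally flat in $Y$.} Let $x\in\Gamma$, and choose a vertex $v$ with $\Sigma_v\le\Sigma_x$. Near $x$, the face $F$ coincides with a chamber of the arrangement of traces on $Y$ through $v$. Adding a point $\infty$ turns these traces into an arrangement of pseudospheres in $Y\cup\{\infty\}\cong S^k$, with common intersection $\{v,\infty\}$. Their sign vectors form a COM containing $0$, that is, an oriented matroid.

The closed face of a nonzero covector is a proper subset, with nonempty interior, of the sphere that it spans. By (T5) it is therefore a ball, and by invariance of domain its boundary is the union of its proper faces. So we have a regular cell decomposition of $S^k$, with vertices $v$ and $\infty$. Cell by cell, it is homeomorphic to the suspension of the PL sphere of the oriented matroid. There the closed chambers are PL balls, so their boundaries are locally flat.

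\smallskip\noindent\emph{The case $\Gamma\cong S^{k-1}$.} By (T6), $\Gamma$ bounds a ball in $Y$. The face $F$ misses some trace on $Y$, and traces are closed and noncompact. So $F$ is the bounded component of $Y\setminus\Gamma$.

\smallskip\noindent\emph{The case $\Gamma\cong\R^{k-1}$.} Now $\Gamma\cup\{\infty\}$ is a $(k-1)$-sphere in $S^k$, locally flat except possibly at $\infty$. If $k\ne3$, it is flat by (T6). Let $k=3$. Since $\Gamma$ is a noncompact union of finitely many closed faces, it contains an unbounded edge. The closure of this edge in $S^3$ is an arc ending at $\infty$. It lies on a compactified trace, which is a flat $2$-sphere, so the arc is tame. Again (T6) shows that $\Gamma\cup\{\infty\}$ is flat. In all cases $(Y,\Gamma)\cong(\R^k,\R^{k-1})$, and $F\cup\Gamma$ is a half-space.
\end{proof}

In \cite{FZ}, an \emph{arrangement of topoplanes} is a finite family of pseudohyperplanes in which every trace is a pseudohyperplane of its flat. It is \emph{projectivizable} if it is homeomorphic to the part of a centrally symmetric arrangement of pseudospheres that lies on one open side of one member.

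\begin{corollary}\label{cor:FZ}
An essential arrangement of topoplanes is projectivizable if and only if it satisfies {\rm(A2)} and the parallel postulate.
\end{corollary}
\begin{proof}
For finite $\LL$, the model $\Omega$ is the open positive side of $g$ in the sphere of the oriented matroid $\OO$. By \cite[Theorems 5.1.6 and 5.2.1]{OM}, the essential projectivizable arrangements are therefore, up to homeomorphism, the models of finite simple AOMs. Apply Theorem \ref{thm:rep}.
\end{proof}

\begin{remark}
Crossing must be required in every flat. The surfaces $x=0$, $y=0$ and $x+y=z^2$ in $\R^3$ cross pairwise, but the third only touches the intersection of the first two. Also, Proposition \ref{prop:COM} and Theorem \ref{thm:three} cover pseudoarrangements that are not essential. For these, $\LL(\Ar)$ is an FAOM if and only if the parallel postulate and (Bet) hold.
\end{remark}

\section{Group actions}\label{sec:groups}

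As in \cite{DK}, a group acts on $\LL$ through permutations of $E$ that preserve $\LL$. The action is \emph{free} if it is free on covectors, and \emph{sliding} if it maps every element to itself or to a parallel one. The toric results of \cite{DK} assume a sliding action and a basis whose parallelism classes have order type $\Z$. Their Theorem 5.16 also assumes freeness on the restriction to these classes. We show that freeness on $\LL$ implies all this.

\begin{lemma}\label{lem:stab}
Let $G=\Z^d$ act freely, properly and cocompactly on $\R^d$, preserving a family that satisfies {\rm(A1)} and {\rm(A2)}. Then the stabilizer $G_Y$ of a flat $Y$ acts cocompactly on $Y$ and has rank $\dim Y$.
\end{lemma}
\begin{proof}
A compact set whose translates cover $\R^d$ meets only finitely many translates of $Y$. Hence $Y/G_Y$ is compact. It is a closed aspherical manifold with fundamental group $G_Y$, so its dimension is the rank of $G_Y$.
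\end{proof}

\begin{theorem}\label{thm:free}
Let $G=\Z^d$ act freely on a simple FAOM $\LL$ of rank $d\geq 1$. Then the action is sliding, every parallelism class has order type $\Z$, and some PL homeomorphism $\Vert\FF(\LL)\Vert\to\R^d$ conjugates $G$ to a lattice of translations. In particular, $\Vert\FF(\LL)\Vert/G$ is a torus.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:types}, $K/G$ is an aspherical $d$-manifold with fundamental group $\Z^d$. Since $H_d(K/G;\Z/2)\ne0$, it is closed. So there are finitely many orbits of covectors. Moreover $K$ has no boundary, so $R=\emptyset$ in the proof of Theorem \ref{thm:types}, and $K=\Omega$.

If a translate $\gamma H_e\ne H_e$ met $H_e$, then the group $G_{H_e}$ of rank $d-1$ would stabilize the $(d-2)$-dimensional flat $H_e\cap\gamma H_e$. This contradicts Lemma \ref{lem:stab}. So the action is sliding.

Let $\pi$ be a parallelism class. The finite restrictions of $\LL[\pi]$ are configurations of points on a line. This orders $\pi$, uniquely up to reversal, and intervals are finite by (S). The orbits of $G$ on $\pi$ are infinite by Lemma \ref{lem:stab}, so $\pi\cong\Z$. An infinite abelian group of isometries of $\Z$ consists of translations. Hence $G$ acts on $\pi$ through a homomorphism $\kappa_\pi\colon G\to\Z$.

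We now use the basis frames of \cite[Section 4]{DK}. Let $B$ be an independent $d$-set and $\widetilde B$ the union of the parallelism classes of its elements. By (S), each covector restricts on each class to the sign vector of a point of $\R$ relative to $\Z$, up to reorientation. Every choice of one element from each of the $d$ classes is independent. It follows that $\LL[\widetilde B]$ is, up to reorientation, the system of the grid $\{x_i=m\}$, $m\in\Z$, in $\R^d$. An element in the kernel of $\kappa=(\kappa_\pi)\colon G\to\Z^d$ fixes the unique covector vanishing on $B$. So $\kappa$ is injective, and $G$ acts freely on $\LL[\widetilde B]$.

Each fiber of $\LL\to\LL[\widetilde B]$ thus meets each orbit at most once, and is finite. Hence the preimage of a closed cell of the grid lies in some $\inte P_n$. By (T3) it is a PL ball, bounded by the preimage of the boundary of the cell. Coning, one orbit of cells at a time, gives the equivariant homeomorphism.
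\end{proof}

Consequently the Tutte polynomial count of chambers in \cite[Theorem 5.22]{DK} applies to every free action of $\Z^d$. The images of the $H_e$ in the torus $K/G$ form what \cite{DK} calls a \emph{toric pseudoarrangement}. Their characterization needs neither (A3) nor the parallel postulate.

\begin{theorem}\label{thm:toric}
Up to homeomorphism, the toric pseudoarrangements of simple FAOMs of rank $d\geq1$ are exactly the images in $\R^d/\Z^d$ of the essential families of pseudohyperplanes that satisfy {\rm(A1)} and {\rm(A2)} and are invariant under integer translations.
\end{theorem}
\begin{proof}
One direction follows from Theorem \ref{thm:free} and Proposition \ref{prop:model}. Conversely, let $\Ar$ be such a family and $G=\Z^d$. For a flat $Y$ let $V_Y$ be the linear span of $G_Y$, and put $V_e=V_{H_e}$. By Lemma \ref{lem:stab}, $\dim V_Y=\dim Y$, and $H_e$ lies in a slab around $V_e$.

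The two half-spaces outside this slab lie on different sides of $H_e$. To see this, let $G'\le G_{H_e}$ be the subgroup preserving the sides. If one closed side were inside the slab, its quotient by $G'$ would be a compact manifold with boundary $H_e/G'$. But $H_e/G'\to\R^d/G'$ is a homotopy equivalence, so it does not kill the fundamental class modulo $2$. In particular, we can label the sides $G$-invariantly.

If $V_Y\not\subseteq V_e$, then $Y$ has points on both sides of $H_e$. So $H_e$ cuts $Y$, and $V_{Y\cap H_e}=V_Y\cap V_e$ by comparing dimensions. If $V_Y\subseteq V_e$, then $H_e$ does not cut $Y$, since the trace would have a stabilizer of rank $\dim Y$. Thus the traces of $H_e$ and $H_f$ on $Y$ are equal or disjoint if and only if $V_Y\cap V_e=V_Y\cap V_f$. This proves the parallel postulate.

Since $\Ar$ is essential, there are $d$ members whose spaces $V_e$ intersect in $0$. Every face lies between two translates of each of them, so it is bounded. This gives (A3) and shows that $G$ acts freely on $\LL(\Ar)$. By Theorem \ref{thm:rep}, $\LL(\Ar)$ is a simple FAOM and $\Ar$ is homeomorphic to its model. The homeomorphism is built face by face, so it can be chosen equivariant.
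\end{proof}

\section{Open questions}

Our uniqueness statement is proved for essential arrangements only.
\begin{itemize}
\item[(1)] Suppose $\LL(\Ar)$ is an FAOM of rank $r<d$. Is $\Ar$ homeomorphic to the product of its model with $\R^{d-r}$?
\end{itemize}
Proposition \ref{prop:COM} also applies to arrangements that violate the parallel postulate, such as reflection arrangements in hyperbolic space.
\begin{itemize}
\item[(2)] Which COMs satisfying (S), (Z) and (I) are systems of sign vectors of pseudoarrangements?
\end{itemize}

\appendix
\section{Appendix}

\subsection{Finite oriented matroids}
\begin{itemize}
\item[(T1)] A finite AOM $\LL$ determines its oriented matroid $\OO$ \cite{BZ}, \cite[\S A.3]{DK}. A set $I$ is independent in $\LL$ if and only if $I+g$ is independent in $\OO$. If $\LL$ has rank $d$, then $\FF(\LL)$ is pure of length $d$ and $\Vert\FF(\LL)\Vert$ is a PL $d$-ball \cite[4.5.3, 4.5.7]{OM}.

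\item[(T2)] Write $X\perp C$ if the products $X(e)C(e)$ are all zero or include both signs. Suppose each circuit and each cocircuit of a finite matroid is given a pair of opposite signings, and all signed circuits are orthogonal to all signed cocircuits. Then they are the circuits and cocircuits of an oriented matroid \cite[Theorem 3.4.3]{OM}. Its covectors are the sign vectors orthogonal to all circuits. Each is the composition of the cocircuits below it, and the covectors of a restriction are the restrictions of covectors \cite[\S3.7]{OM}.

\item[(T3)] For $\OO$ of rank $r$, the poset $\OO\setminus\{0\}$ is the face poset of a PL regular cell decomposition of $S^{r-1}$. Conditions $X(e)=0$ define PL spheres, which we call the \emph{flat spheres of} $\OO$. Any system of conditions $X(e)=0$, $X(e)\in\{0,+\}$, $X(e)\in\{0,-\}$ defines either a flat sphere or a PL ball of full dimension in a flat sphere \cite[4.3.5, 4.3.6]{OM}. The interior of such a ball is where all the inequalities that do not vanish identically on it are strict.
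\end{itemize}

\subsection{Topological tools}
\begin{itemize}
\item[(T4)] We use the following facts of PL topology; see \cite[Chapters 3 and 4]{RS}, and \cite{Cohen} for noncompact polyhedra. Derived neighborhoods of a subpolyhedron are unique up to a PL homeomorphism that preserves finitely many given subpolyhedra. A derived neighborhood of a collapsible polyhedron in a manifold is a ball, and one of the boundary is a collar. The closed complement of a $k$-ball in a $k$-sphere is a ball. If $B\subseteq B'$ are $k$-balls and $B\cap\partial B'$ is a $(k-1)$-ball, then the closure of $B'\setminus B$ is a ball. If instead $B\subseteq\inte B'$, this closure is $S^{k-1}\times[0,1]$ (the annulus property).

\item[(T5)] (Edmonds--Mandel \cite{Mandel}, see \cite[\S5.1]{OM}.) A pseudosphere in $S^k$ is the image of the equator under a homeomorphism of $S^k$. Consider finitely many pseudospheres all of whose intersections are spheres. Suppose that each member not containing such an intersection meets it in a pseudosphere, with the induced sides. Then every intersection of closed sides is a sphere or a ball.

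\item[(T6)] An embedded $(k-1)$-sphere in $S^k$ is \emph{flat}, that is, a pseudosphere, in each of the following cases: $k=2$ (Schoenflies); it is locally flat (Brown \cite{Br60,Br62}); $k\ge4$ and it is locally flat outside one point (Cantrell \cite{Can}); $k=3$ and it is locally flat outside a tame arc that it contains (Doyle--Hocking \cite{DH}).
\end{itemize}

\end{document}
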